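\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{Canonical genus of Whitehead doubles from alternating cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
We show that every Whitehead double of a nontrivial alternating knot with crossing number $c$ and $p$ prime summands has canonical genus $c-p+1$. The case $p=1$ is a conjecture of Tripp and Nakamura. We also show that, for prime knots that are not alternating, the canonical genus of a double can fall short of the crossing number by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nontrivial knot in $S^3$, with crossing number $c(K)$. Seifert's algorithm turns each diagram of $K$ into a Seifert surface, and the least genus obtained in this way is the \textit{canonical genus} $g_c(K)$. Let $A(K,n)$ be the oriented boundary of an annulus with core $K$ and framing $n$. A \textit{Whitehead double} of $K$ is a knot $W$ obtained from some $A(K,n)$ by replacing two parallel arcs, one in each component, with a clasp of either sign. Although $W$ has genus one, its canonical genus retains much of the complexity of $K$. It satisfies
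$$\deg_z P_W\leq 2g_c(W)\leq 2c(K),$$
where $P_W(v,z)$ is the HOMFLYPT polynomial. The first inequality is due to Morton \cite{Morton}, and the second comes from doubling a diagram of $K$. We begin by recalling what is known about equality.

In 2002 Tripp \cite{Tripp} showed that $g_c(W)=c(K)$ for the $(2,n)$ torus knots, and conjectured the same for all knots. Nakamura \cite{Nakamura} proved it for two-bridge knots. He noticed that $\deg_zP_W$ can be too small when $K$ is composite, and conjectured that
$$\deg_zP_W=2g_c(W)=2c(K)\quad\text{for every prime alternating knot }K.$$
We refer to this as the \textit{Tripp--Nakamura conjecture}. Brittenham--Jensen \cite{BJ} established it for a class containing the alternating pretzel knots. Gruber \cite{Gruber} obtained the algebraic alternating knots from Rudolph's congruence modulo $2$ between $P$ and the Kauffman polynomial $F$ \cite{Rudolph}. Jang--Lee \cite{JL1,JL2} added further families, among them the prime alternating $3$-braid knots. They also pointed out that Tripp's equality fails for sums of two $(2,n)$ torus knots, and proposed that it holds for all prime knots. A related question of Kidwell--Stoimenow \cite{KS}, recorded in \cite{Ohtsuki}, asks whether $\deg_zP_W=2\deg_zF_K+2$ for every nontrivial $K$. To our knowledge, both this question and the Tripp--Nakamura conjecture have remained open for general prime alternating knots.

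Our approach involves alternating inner cycles, which Gir\~ao--Nogueira--Salgueiro \cite{GNS} used to study fibered links. They describe a state surface by a plane graph with labeled edges. An inner cycle whose labels alternate splits off an untwisted annulus as a Murasugi summand, so the surface is not a fiber, whatever the rest of the graph may be. Such a cycle also forces Morton's bound for the diagram to be strict, as was found by K\'alm\'an--Murakami \cite{KM} and Kato \cite{Kato}. The graph of a doubled alternating diagram has no alternating inner cycle. However, one appears whenever we switch two adjacent crossings in a doubled crossing, and this is enough to compute the leading term of $P_W$. It leads to our main theorem.

\begin{thm}\label{main}
Let $K$ be an alternating knot with $p\geq1$ prime summands, and let $W$ be any Whitehead double of $K$. Then
$$g_c(W)=\tfrac12\deg_zP_W=c(K)-p+1.$$
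In particular, the Tripp--Nakamura conjecture is true.
\end{thm}

The lower bound comes from an exact formula, valid for links as well. All our diagrams lie in $S^2$.

\begin{defn}
Thicken a link diagram $D$ to flat ribbons, oriented by the orientation of $S^2$. The \textit{double} $\widehat D$ is the oriented diagram formed by the boundaries of these ribbons. (See Figure \ref{squares}, left.)
\end{defn}

For a graph $G$, let $\beta(G)$ be Crapo's invariant \cite{Crapo}, that is, the coefficient of $x$ in the Tutte polynomial $T_G(x,y)$. We normalize $P$ by $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$ and $P_{\rm unknot}=1$.

\begin{thm}\label{coefficient}
Let $D$ be a connected link diagram with $c\geq2$ crossings and checkerboard graph $G$. Then $\deg_zP_{\widehat D}\leq 2c-1$. The coefficient of $z^{2c-1}$ in $P_{\widehat D}$ is $(v-v^{-1})\beta(G)$ if $D$ is alternating, and it is zero otherwise.
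\end{thm}

This is a counterpart of Thistlethwaite's computation of the leading term of the Kauffman polynomial \cite{Th}, and the last step of our proof follows his use of deletion and contraction.

\begin{cor}\label{characterization}
Let $W$ be a Whitehead double of a nontrivial knot $K$. Then $\deg_zP_W=2c(K)$ if and only if $K$ is prime and alternating. Moreover, $\deg_zP_W=2\deg_zF_K+2$ whenever $K$ is alternating.
\end{cor}

For example, the standard trefoil diagram has $\beta=1$, and its double has leading term $(v-v^{-1})z^5$. For the Borromean rings $G$ is the complete graph on four vertices, and the leading term $2(v-v^{-1})z^{11}$ is invisible modulo $2$. The granny knot has six crossings, while all its Whitehead doubles have canonical genus five. The construction behind this last example also disproves the version of the conjecture for all prime knots.

\begin{thm}\label{prime}
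For every $p\geq1$ there is a prime knot $K$ with $c(K)=16p+2$ such that $g_c(W)\leq 15p+4$ for every Whitehead double $W$ of $K$.
\end{thm}

Section \ref{section:cycles} contains the proof of Theorem \ref{coefficient}. In section \ref{section:sums} we construct diagrams of small genus for satellites of composite knots, and deduce Theorem \ref{main}, Corollary \ref{characterization} and Theorem \ref{prime}.

\section{Leading terms from alternating cycles}\label{section:cycles}

For an oriented link diagram $E$, not necessarily connected, with $c(E)$ crossings and $s(E)$ Seifert circles, we write
$$m(E)=c(E)-s(E)+1.$$
If $E$ is a knot diagram, Seifert's algorithm gives a surface of genus $m(E)/2$. We rely on the following theorem from \cite{Morton}.

\begin{thm}[Morton]\label{morton}
Every oriented link diagram $E$ satisfies $\deg_zP_E\leq m(E)$.
\end{thm}

\begin{defn}
The \textit{top coefficient} $\tau(E)\in\mathbb Z[v^{\pm1}]$ is the coefficient of $z^{m(E)}$ in $v^{-w(E)}P_E$, where $w(E)$ is the writhe.
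\end{defn}

The three diagrams of a skein triple have the same Seifert circles. Hence the skein relation gives
\begin{equation}\label{skein}
\tau(E_+)-\tau(E_-)=\tau(E_0).
\end{equation}

Let $\Gamma\subset S^2$ be a bipartite graph whose edges are labeled $+$ or $-$. We replace the vertices by disjoint disks, with boundaries oriented clockwise in one class and counterclockwise in the other, and we replace each edge by a crossing of the given sign. The result is a diagram with Seifert graph $\Gamma$, and we denote its top coefficient by $\tau(\Gamma)$. Smoothing a crossing deletes the corresponding edge. We have the following rules for a vertex $x$ of a graph with at least two vertices.
\begin{itemize}
\item[(i)] If $x$ is isolated, then $\tau(\Gamma)=(v^{-1}-v)\,\tau(\Gamma-x)$.
\item[(ii)] If $x$ meets a single edge, of sign $\pm$, then $\tau(\Gamma)=v^{\mp1}\tau(\Gamma-x)$.
\item[(iii)] If $x$ meets exactly two edges, of opposite signs and leading to distinct vertices, then contracting both edges does not change $\tau$.
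\end{itemize}
Indeed, a split circle multiplies $P$ by $\delta=(v^{-1}-v)/z$ and lowers $m$ by one. The operations in (ii) and (iii) are Reidemeister moves of types I and II that preserve $m$.

Adapting the terminology of \cite{GNS}, we call a cycle of $\Gamma$ \textit{inner} if it bounds a disk whose interior misses $\Gamma$, and \textit{alternating} if its signs alternate. The next lemma plays the role of Lemma 3 of \cite{GNS}. It is a special case of the vanishing results in \cite{KM,Kato}, and we give a direct proof.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.85,>=stealth,thick]
\draw[->] (-.6,1.6)--(-.6,-1.6);
\draw[->] (.6,-1.6)--(.6,1.6);
\draw[white,line width=6pt] (-1.2,.6)--(1.2,.6) (-1.2,-.6)--(1.2,-.6);
\draw[->] (1.6,.6)--(-1.6,.6);
\draw[->] (-1.6,-.6)--(1.6,-.6);
\node at (1,1) {$-$}; \node at (-1,-1) {$-$};
\node at (1,-1) {$+$}; \node at (-1,1) {$+$};
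\begin{scope}[xshift=6.5cm]
\draw[->] (-.6,1.6)--(-.6,-1.6);
\draw[->] (.6,-1.6)--(.6,1.6);
\draw[white,line width=6pt] (-1.2,.6)--(1.2,.6) (-1.2,-.6)--(1.2,-.6);
\draw[->] (-1.6,.6)--(1.6,.6);
\draw[->] (1.6,-.6)--(-1.6,-.6);
\node at (-.6,1.9) {$1$}; \node at (.6,1.9) {$2$};
\node at (1.9,.6) {$3$}; \node at (1.9,-.6) {$4$};
\node at (.6,-1.9) {$5$}; \node at (-.6,-1.9) {$6$};
\node at (-1.9,-.6) {$7$}; \node at (-1.9,.6) {$8$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A doubled crossing (left) and the tangle around an alternating inner cycle of length four (right).}
\label{squares}
\end{figure}

\begin{lem}\label{vanishing}
If $\Gamma$ has an alternating inner cycle of length four, then $\tau(\Gamma)=0$.
\end{lem}

\begin{proof}
The cycle surrounds a quadrilateral region of the diagram, and the direction of the boundary of this region reverses at each corner. So a disk neighborhood $B$ of the region contains two horizontal and two vertical strands, oriented as in Figure \ref{squares}, right. Since the signs alternate, either the horizontal strands are on top at all four crossings or the vertical ones are. We call the two strands on top the \textit{upper} strands.

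We prove that $\tau(E)=0$ for every oriented diagram $E$ containing such a disk $B$, by induction on the number of crossings outside $B$. By \eqref{skein} and the induction hypothesis, switching a crossing outside $B$ does not change $\tau(E)$. It is therefore enough to choose these crossings, if there are any, so that $\deg_zP_E<m(E)$.

Each of the four sides of $B$ has one entrance and one exit. Let $\rho$ be the permutation that exchanges opposite sides, so that the strand entering at side $i$ leaves at side $\rho(i)$. Let $\pi(i)$ be the side at which the arc leaving from side $i$ returns to $B$. Write $|\pi|$ for the number of cycles of $\pi$, and $k$ for the number of components of the link that miss $B$. Then the link has $|\pi\rho|+k$ components.

Smoothing the four crossings in $B$ joins each entrance to the exit on the same side, and so gives a link with $|\pi|+k$ components. Each further smoothing changes the number of components by one. Thus $s(E)\leq|\pi|+k+c(E)-4$, that is,
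\begin{equation}\label{lower}
m(E)\geq 5-|\pi|-k.
\end{equation}
There are two cases.

\smallskip
\noindent\textit{Case 1. The permutation $\pi\rho$ sends the entrance side of some upper strand to the entrance side of an upper strand.} Travel along the link, starting with the first of these strands. If the component closes up at the next return to $B$, start again with the other upper strand. Either way, both upper strands are traversed before the lower ones. Complete the traversal arbitrarily, and choose the crossings outside $B$ so that each is first met as an overcrossing. The whole diagram is now descending, so it represents an unlink. As $\rho$ is a product of two transpositions, $|\pi\rho|\geq|\pi|-2$. By \eqref{lower},
$$\deg_zP_E=1-|\pi\rho|-k\leq 3-|\pi|-k<m(E).$$

\smallskip
\noindent\textit{Case 2. Otherwise.} Then $\pi\rho$, and hence $\pi$, exchanges the two pairs of opposite sides. In particular $|\pi|\leq2$, and $m(E)\geq3-k$. There are four such permutations. With the endpoints numbered as in Figure \ref{squares}, the arcs outside $B$ join them as follows:
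$$
\begin{array}{ll}
\text{(a)}\ \ \{2,4\},\{1,3\}\ \text{ and }\ \{6,8\},\{5,7\};\qquad&
\text{(b)}\ \ \{2,4\},\{3,5\}\ \text{ and }\ \{6,8\},\{7,1\};\\[2pt]
\text{(c)}\ \ \{8,2\},\{7,1\}\ \text{ and }\ \{4,6\},\{3,5\};&
\text{(d)}\ \ \{8,2\},\{1,3\}\ \text{ and }\ \{4,6\},\{5,7\}.
\end{array}
$$
Given any order of the four arcs, make the diagram outside $B$ descending, with the arcs traversed in this order and the closed components last. The tangle outside $B$ is then isotopic to four chords stacked in the given order, together with $k$ split circles.

In each of (a)--(d) the first two chords cross, the last two chords cross, and there are no other crossings between chords. These two crossings form bigons with two opposite corner crossings of $B$. The corners are those next to the endpoints $2,3$ and $6,7$ in (a) and (b), and those next to $8,1$ and $4,5$ in (c) and (d). We choose the order so that both bigons can be removed by Reidemeister moves of type II. What remains is a diagram with two crossings, together with $k$ split circles. Theorem \ref{morton} gives $\deg_zP_E\leq 2-k<m(E)$.
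\end{proof}

Now let $D$ be a connected diagram with $c$ crossings. Its double has $4c$ crossings and writhe zero. It has one Seifert circle for each of the $c+2$ regions of $D$, and one for each crossing of $D$, namely the \textit{central square} in Figure \ref{squares}, left. Therefore
\begin{equation}\label{double}
m(\widehat D)=2c-1,
\end{equation}
and $\tau(\widehat D)$ is the coefficient of $z^{2c-1}$ in $P_{\widehat D}$.

These circles bound disjoint disks, so $\widehat D$ is the diagram of a signed plane bipartite graph $\Gamma_D$. The vertices of $\Gamma_D$ are the crossings and the regions of $D$, and there is one edge for each corner of a region at a crossing. The two corners swept out when the overstrand is turned counterclockwise are negative, and the other two are positive.

An edge of $D$ with distinct endpoints $x,x'$, lying between regions $R$ and $S$, gives an inner cycle $x,R,x',S$ of $\Gamma_D$. If the edge runs from an overcrossing to an undercrossing, the corners of $R$ at its two ends have the same sign, and so do those of $S$. If not, the cycle is alternating.

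\begin{cor}\label{nonalternating}
If $D$ is connected and not alternating, then $\tau(\widehat D)=0$.
\end{cor}

\begin{proof}
Some edge of $D$ is an overstrand at both ends or an understrand at both ends. It is not a loop, because in a diagram on $S^2$ a loop joins adjacent half-edges of its crossing. So it gives an alternating inner cycle of length four, and Lemma \ref{vanishing} applies.
\end{proof}

Recall that a crossing is \textit{nugatory} if two of its opposite corners lie in the same region.

\begin{lem}\label{nugatory}
If $D$ is connected, has $c\geq2$ crossings, and one of them is nugatory, then $\tau(\widehat D)=0$.
\end{lem}

\begin{proof}
Untwisting the nugatory crossing gives a connected diagram $D'$ of the same link with $c-1\geq 1$ crossings. The blackboard framing changes by one on a single component. The oriented boundary of an annulus does not depend on the orientation of the annulus, up to an isotopy supported near it. Hence the link of $\widehat D$ is obtained from $\widehat{D'}$ by inserting a full twist in one ribbon.

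This ribbon passes through a crossing of $D'$. We insert the twist there, between the two edges of the transverse ribbon. This adds two crossings and replaces the central square by three Seifert circles. The new diagram has $m=2c-3$, so $\deg_zP_{\widehat D}\leq 2c-3$ by Theorem \ref{morton}.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{recursion}
Let $x$ be a crossing of a connected alternating diagram $D$ that is not nugatory, and let $D_1$ and $D_2$ be the two resolutions of $D$ at $x$. Then
$$\tau(\widehat D)=\tau(\widehat{D_1})+\tau(\widehat{D_2}).$$
\end{lem}

\begin{proof}
Let $R_1,R_2$ be the regions at the positive corners of $x$, and $S_1,S_2$ those at the negative corners. As $x$ is not nugatory, these four regions are distinct, no edge at $x$ is a loop, and both resolutions are connected. Say that $D_1$ merges $R_1$ with $R_2$, and $D_2$ merges $S_1$ with $S_2$.

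For $a_i,b_j\in\{+,-,0\}$, let $[a_1a_2\,|\,b_1b_2]$ be the top coefficient of the graph obtained from $\Gamma_D$ by giving the edge $xR_i$ the label $a_i$ and the edge $xS_j$ the label $b_j$. Here the label $0$ means that the edge is deleted. Thus $\tau(\widehat D)=[{+}{+}\,|\,{-}{-}]$.

We claim that
\begin{equation}\label{zero}
[a_1a_2\,|\,b_1b_2]=0\quad\text{if some $a_i$ is $-$ and some $b_j$ is $+$.}
\end{equation}
Indeed, the corners of $R_i$ and $S_j$ at $x$ are separated by an edge of $D$, whose other end is a crossing $x'\neq x$. Since $D$ is alternating, the corner of $R_i$ at that end is positive and the corner of $S_j$ is negative. So the inner cycle $x,R_i,x',S_j$ of the relabeled graph has signs $-,+,-,+$, and the claim follows from Lemma \ref{vanishing}.

By \eqref{skein}, for any pairs of labels $a$ and $b$,
\begin{align*}
[{+}{+}\,|\,b]-[00\,|\,b]&=[{-}{+}\,|\,b]+[0{-}\,|\,b],\\
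[a\,|\,{-}{-}]-[a\,|\,00]&=[a\,|\,{+}{-}]-[a\,|\,0{+}].
\end{align*}
Combining the two identities we get
\begin{multline*}
[{+}{+}\,|\,{-}{-}]-[{+}{+}\,|\,00]-[00\,|\,{-}{-}]+[00\,|\,00]\\
=[{-}{+}\,|\,{+}{-}]-[{-}{+}\,|\,0{+}]+[0{-}\,|\,{+}{-}]-[0{-}\,|\,0{+}].
\end{multline*}
Each term on the right vanishes by \eqref{zero}.

It remains to evaluate the last three terms on the left. Put $Y=\tau(\Gamma_D-x)$. Deleting $xS_1,xS_2$ and contracting $xR_1,xR_2$ turns $\Gamma_D$ into $\Gamma_{D_1}$, and symmetrically for $\Gamma_{D_2}$. So \eqref{skein} and rules (i)--(iii) give
\begin{align*}
[{+}{+}\,|\,00]&=[{+}{-}\,|\,00]+[{+}0\,|\,00]=\tau(\widehat{D_1})+v^{-1}Y,\\
[00\,|\,{-}{-}]&=[00\,|\,{+}{-}]-[00\,|\,0{-}]=\tau(\widehat{D_2})-vY,\\
[00\,|\,00]&=(v^{-1}-v)Y.
\end{align*}
The multiples of $Y$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coefficient}]
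The degree bound follows from \eqref{double} and Theorem \ref{morton}. By Corollary \ref{nonalternating} we may assume that $D$ is alternating, and we argue by induction on $c$.

Nugatory crossings of $D$ correspond to loops and bridges of $G$. If there is one, then $\tau(\widehat D)=0$ by Lemma \ref{nugatory}. Also $\beta(G)=0$, because $T_G$ is then $x$ or $y$ times the Tutte polynomial of a graph with at least one edge, which has no constant term. So suppose there is none.

If $c=2$, then $G$ is a cycle of length two and $\beta(G)=1$. The resolutions of a crossing are the two one-crossing diagrams of the unknot, with writhes $1$ and $-1$. Their doubles are the two Hopf links, with polynomials $vz+v^2\delta$ and $-v^{-1}z+v^{-2}\delta$. Lemma \ref{recursion} gives $\tau(\widehat D)=v-v^{-1}$.

If $c\geq3$, let $e$ be any edge of $G$. The resolutions of the corresponding crossing are connected alternating diagrams with checkerboard graphs $G/e$ and $G-e$. By Lemma \ref{recursion} and induction,
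$$\tau(\widehat D)=(v-v^{-1})\big(\beta(G/e)+\beta(G-e)\big)=(v-v^{-1})\beta(G),$$
as required.
\end{proof}

\begin{rem}\label{crapo}
A connected diagram is \textit{prime} if every circle meeting it transversely in two points has no crossings on one of its sides. For a diagram with at least two crossings this means that $G$ has no loop and no cut vertex. By Crapo \cite{Crapo}, that is equivalent to $\beta(G)>0$. So, for $c\geq2$, we have $\deg_zP_{\widehat D}=2c-1$ exactly when $D$ is prime and alternating.
\end{rem}

\section{Canonical surfaces from connected sums}\label{section:sums}

We first pass from doubles of prime diagrams to Whitehead doubles of connected sums. The two facts needed are standard skein theory, and we include their proofs. Tangles are drawn in a rectangle with their ends on the left and right sides, and are multiplied by juxtaposition. The \textit{closure} of a tangle joins its left ends to its right ends by parallel arcs.

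\begin{lem}\label{satellite}
Let $K$ and $K'$ be knots and let $n,n'$ be integers.
\begin{itemize}
\item[(a)] Let $W$ be any Whitehead double of $K$ and let $j\geq2$. Up to sign and a power of $v$, the coefficient of $z^{j+1}$ in $P_W$ equals the coefficient of $z^j$ in $P_{A(K,n)}$.
\item[(b)] The polynomial $Q(K,n)=\delta P_{A(K,n)}-1$ satisfies
$$(\delta^2-1)\,Q(K\#K',n+n')=Q(K,n)\,Q(K',n').$$
\end{itemize}
\end{lem}

\begin{proof}
Switching a crossing in a full twist of the annulus changes the framing by one. Smoothing it cuts the annulus into a disk, and gives the unknot. So, for $j\geq2$, the coefficient of $z^j$ in $P_{A(K,n)}$ depends on $n$ only through a power of $v$. Switching a crossing in the clasp of $W$ gives the unknot, and smoothing it gives the boundary of an annulus with core $K$. This proves (a).

For (b), cut $A(K,n)$ open along a cocore of the annulus to get a tangle $T$ with two ends on each side. By reduction to descending diagrams, the skein relation expresses $T$ as $\lambda I+\mu U$. Here $I$ consists of two horizontal arcs, $U$ is the other crossingless tangle, and $\lambda,\mu\in\mathbb Z[v^{\pm1},z^{\pm1}]$. Let $T'$ be the tangle obtained in the same way from $A(K',n')$. The closures of $TU$ and $UT'$ are unknots. Closing $T$, $TU$ and $TT'$ we obtain
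$$P_{A(K,n)}=\lambda\delta+\mu,\qquad 1=\lambda+\mu\delta,\qquad P_{A(K\#K',n+n')}=\lambda P_{A(K',n')}+\mu.$$
Hence $Q(K,n)=\lambda(\delta^2-1)$ and $Q(K\#K',n+n')=\lambda Q(K',n')$.
\end{proof}

We turn to upper bounds. The usual diagram of the double of a connected sum joins the summands along ordinary stretches of ribbon. We will join them inside central squares instead, which saves one unit of genus each time.

Consider tangle diagrams with $2r$ ends on each side, numbered from the top. The ends $2i-1$ and $2i$ are always oriented as the boundary of a flat ribbon.

\begin{defn}
Such a diagram $T$ is \textit{capped} if, after all its crossings are smoothed, the ends $2i-1$ and $2i$ of each side are joined to each other, for $i=1,\ldots,r$. Its \textit{cost} is $\kappa(T)=m(\overline T)-1$, where $\overline T$ is the closure of $T$.
\end{defn}

If a capped diagram has $c$ crossings and $s$ closed Seifert circles, its closure has $s+r$ Seifert circles, so its cost is $c-s-r$.

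\begin{lem}\label{cost}
Let $T$ and $T'$ be capped diagrams with $2r$ ends on each side.
\begin{itemize}
\item[(a)] The product $TT'$ is capped, and $\kappa(TT')=\kappa(T)+\kappa(T')$.
\item[(b)] Attaching a full twist of either sign to the first two left ends of $T$ gives a capped diagram of cost $\kappa(T)$.
\item[(c)] Attaching a clasp of either sign there gives a capped diagram of cost $\kappa(T)+1$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), exactly $r$ new closed Seifert circles appear where the two rectangles meet. The smoothing of a full twist of two antiparallel strands consists of a cap on each side and a circle between them. So in (b) we add two crossings and two closed circles. The smoothing of a clasp consists of two horizontal arcs and a circle between them. So in (c) we add two crossings and one closed circle.
\end{proof}

Let $D$ be a knot diagram, cut open at a point of an edge so that it becomes a tangle with one end on each side. We denote the blackboard $2r$-parallel of this tangle, with its strands oriented as the boundaries of $r$ flat ribbons, by $D^{[r]}$.

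\begin{lem}\label{capped}
Let $D$ be a knot diagram with $c\geq1$ crossings. For a suitable cutting point, $D^{[r]}$ is isotopic, relative to its ends, to a capped diagram of cost $2r^2c-2$.
\end{lem}

\begin{proof}
The blackboard $r$-parallel of $D$ is a connected diagram with $r^2c$ crossings. Let $E$ be its double, so that $m(E)=2r^2c-1$ by \eqref{double}. Near a chosen crossing of $D$, the diagram $E$ consists of $2r$ horizontal strands passing over $2r$ vertical strands $\ell_1,\ldots,\ell_{2r}$, numbered from the left. Let $N$ be a thin rectangle between $\ell_1$ and $\ell_2$ that meets each horizontal strand in a short arc. The complement of the interior of $N$ in $S^2$ is again a rectangle, and it contains a tangle diagram $T$ with closure $E$.

For each $i$, the horizontal strands $2i-1$ and $2i$ form a central square with $\ell_1$ and $\ell_2$. Outside $N$, this Seifert circle consists of two arcs, and they join the ends $2i-1$ and $2i$ on the two sides. So $T$ is capped, and $\kappa(T)=2r^2c-2$.

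The arc of $\ell_1$ running along the left side of $N$ passes under everything that it meets. Replacing it by any other simple underpass in $S^2-N$ with the same endpoints is an isotopy of $T$ relative to its ends. We choose the underpass that runs along the right side of $N$, between $N$ and $\ell_2$. Now $N$ lies to the left of all the vertical strands. So the new tangle diagram is $D^{[r]}$, with the cutting point just to the left of the chosen crossing.
\end{proof}

We use two classical facts about alternating knots. A reduced alternating diagram realizes the crossing number, by the theorem of Kauffman, Murasugi and Thistlethwaite (see \cite[Chapter 5]{Lickorish}). A prime reduced alternating knot diagram with at least one crossing represents a prime knot, by Menasco \cite{Menasco}.

\begin{proof}[Proof of Theorem \ref{main}]
Decompose a reduced alternating diagram of $K$ as a connected sum of prime reduced alternating diagrams with crossings. By the facts just recalled, there are $p$ of them, say $D_1,\ldots,D_p$. They represent the prime summands $K_1,\ldots,K_p$, and their crossing numbers $c_i\geq3$ add up to $c(K)$.

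The double $\widehat{D_i}$ represents $A(K_i,n_i)$, where $n_i$ is the writhe of $D_i$. By Remark \ref{crapo} its polynomial has $z$-degree $2c_i-1$, so $\deg_zQ(K_i,n_i)=2c_i-2$. Put $n=\sum n_i$. Since $\deg_z(\delta^2-1)=0$, Lemma \ref{satellite}(b) gives $\deg_zQ(K,n)=2c(K)-2p\geq4$. Hence $\deg_zP_{A(K,n)}=2c(K)-2p+1$. By Lemma \ref{satellite}(a) and Theorem \ref{morton},
$$2g_c(W)\geq\deg_zP_W=2c(K)-2p+2.$$

For the opposite inequality, note that $W$ is the closure of a product of a clasp, some full twists and the tangles $D_1^{[1]},\ldots,D_p^{[1]}$. Replace each $D_i^{[1]}$ by the capped diagram of Lemma \ref{capped}. By Lemma \ref{cost}, the product becomes a capped diagram of cost $1+\sum(2c_i-2)$. Its closure is a diagram of $W$ with $m=2c(K)-2p+2$. Therefore $g_c(W)\leq c(K)-p+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{characterization}]
Suppose $\deg_zP_W=2c(K)$, and let $D$ be a diagram of $K$ with $c(K)$ crossings. Then $\tau(\widehat D)\neq0$ by Lemma \ref{satellite}(a). By Remark \ref{crapo}, the diagram $D$ is prime and alternating, and hence so is $K$. The converse is part of Theorem \ref{main}.

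Thistlethwaite \cite{Th} proved that $\deg_zF_K=c(K)-1$ for a prime alternating knot. As $F$ is multiplicative under connected sum, an alternating knot with $p$ prime summands has $\deg_zF_K=c(K)-p$. The last statement now follows from Theorem \ref{main}.
\end{proof}

For Theorem \ref{prime} we need prime satellites of composite knots with known crossing number. They are provided by the following result from \cite{KL}, which applies in particular to reduced alternating diagrams.

\begin{thm}[Kalfagianni--Lee]\label{kl}
Let $J$ be a nontrivial knot with an adequate diagram of writhe zero. Then the untwisted Whitehead doubles of $J$ have crossing number $4c(J)+2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $J$ be the connected sum of $p$ figure-eight knots, and let $K$ be an untwisted Whitehead double of $J$. The knot $K$ has genus one, so it is prime. Since $J$ has a reduced alternating diagram with $4p$ crossings and writhe zero, Theorem \ref{kl} gives $c(K)=16p+2$.

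Let $D$ be the four-crossing diagram of the figure-eight knot, cut open as in Lemma \ref{capped}. Its writhe is zero. So $K$ is the closure of the product of $p$ copies of the blackboard $2$-parallel of $D$ and a clasp $C$. Doubling this diagram, we see that any Whitehead double $W$ of $K$ is the closure of
$$Z\,\big(D^{[2]}\big)^p\,\widehat C,$$
where $\widehat C$ is the double of $C$, and $Z$ consists of a clasp and some full twists on the first two of the four strands.

By Lemma \ref{capped}, each factor $D^{[2]}$ is isotopic to a capped diagram of cost $30$. By Lemma \ref{cost}, the tangle $Z(D^{[2]})^p$ has a capped diagram $T$ of cost $30p+1$. As $r=2$, the number of crossings of $T$ exceeds its number of closed Seifert circles by $30p+3$.

The tangle $\widehat C$ has eight crossings. It contains three closed Seifert circles, namely two central squares and the circle given by the bigon of $C$. At least one more Seifert circle of the closure of $T\widehat C$ passes through the ends of $T$. So this diagram of $W$ has
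$$m\leq(30p+3)+8-4+1=30p+8,$$
and $g_c(W)\leq15p+4$.
\end{proof}

\begin{rem}
For a knot $K$ that is not alternating, Corollary \ref{characterization} shows that Morton's inequality can never prove $g_c(W)=c(K)$. We do not know whether this equality holds for some such knot. We also leave the Kidwell--Stoimenow question open for these knots.
\end{rem}

\end{document}
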